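# The price of unknown margins in statistical learning on multivariate extremes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learning from extreme covariates starts by bringing them to a common scale, usually by means of ranks. We determine what it costs not to know the margins, and show that this usual first step can give the wrong rate. Let $k$ be the effective sample size. Suppose that the excess risk is $k^{-a}$ when the margins are known and $k^{-b}$ after rank standardization, with $b<a$. Then the minimax rate is $k^{-2ab/(a+b)}$: its exponent is the harmonic mean of the other two. The upper bound holds for every bounded Lipschitz loss and every Vapnik–Chervonenkis class. It is attained by a single procedure, which knows neither exponent and uses the labels to correct the standardization. The lower bound matches it in both $k$ and the dimension, and persists in regular models whose dependence structure is entirely known. No method that standardizes without the labels and then fits a fixed class improves on $k^{-b}$. For classification with bounded noise, the three rates are $k^{-1}$, $k^{-1/2}$ and $k^{-2/3}$.

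## 1. Prediction from multivariate extremes

In environmental monitoring, insurance and finance, predictions matter most when some covariate is unusually large, which is where training data are scarcest. Multivariate extreme value theory suggests proceeding in two steps:

1. transform the $d$ covariates to a common unit-Pareto scale;
2. fit a function of the angle of the transformed vector, using the largest observations.

The marginal distributions are unknown, so the first step relies on ranks or on fitted tail models. This paper asks how much accuracy is lost, and whether the loss can be avoided.

**Ranks and the angular measure.** For bivariate data, the rank-based empirical angular measure converges at the rate $k^{-1/2}$, where $k$ is the effective number of extremes [7, 8]. Clémençon, Jalalzai, Lhaut, Sabourin and Segers [4] obtained this rate, up to a logarithm, in every dimension. They deduced that the guarantees of [11] for classification in extreme regions survive the rank transformation. They left lower bounds and continuous responses for future work. Regression on extremes was then studied in [3], where marginal standardization is described as an open question. See [5, 9] for recent surveys.

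These bounds are all of order $k^{-1/2}$, at which ranks appear to cost nothing. With known margins, however, low noise or a quadratic loss gives rates as fast as $1/k$ [16, 18]. The price of unknown margins only becomes visible at that precision.

**Minimax rates.** Two exponents describe the problem. A variance exponent $a\in[1/2,1]$ gives the rate $k^{-a}$, up to a logarithm, of empirical risk minimization with known margins. A sensitivity exponent $b$ says that a relative error $\varepsilon$ in the standardization costs $\varepsilon^{2b}$, so that ranks cost $k^{-b}$. When $b<a$, we prove that the minimax excess risk is of exact order
$$
(d/k^2)^{ab/(a+b)}
$$
as soon as this quantity exceeds the usual estimation error (Theorems 3.2 and 3.3). When $b\ge a$, the known-margins bound is recovered.

The lower bound also holds for individual regular models in which everything but one margin is known (Theorem 3.4). Moreover, the two-step scheme with a class of bounded complexity cannot beat $k^{-b}$, whatever estimator of the margins it uses. The labels must therefore take part in the standardization.

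The main tool is Theorem 3.1. The error of the rank transformation is unobservable, but its distribution is known, and it is compressible: about $m$ bits reduce it from $k^{-1/2}$ to $(km)^{-1/2}$. The labels can supply these bits.

**Related ideas.** Le Morvan and Vert [12] proposed learning a quantile normalization jointly with a linear predictor, in a setting where each observation is normalized across its features. Theorem 3.1 is a finite-sample, weighted relative of the coding results for Brownian motion in [6], and uses adaptive partitions in the manner of [2]. The estimation error is handled by offset symmetrization [13]. The lower bounds combine the methods of Assouad and Fano [19] with a counting argument of the kind used in [14].

**Outline.** Section 2 introduces the framework and Section 3 states the main results. Section 4 applies them to classification and regression, and Section 5 concludes. The proofs are in the Appendices.

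## 2. Tail risk and standardization

### 2.1. Regular variation and angular measure

Let $(X,Y)$ be a random pair, where $X\in\mathbb R^d$, $d\ge2$, has continuous marginal distribution functions $F_j$. The vector $V$ with coordinates $V_j=1/(1-F_j(X_j))$ has unit-Pareto margins, and $X$ is almost surely a function of $V$. Write $\|\cdot\|$ for the maximum norm and $\theta(v)=v/\|v\|$ for the angle. A union bound gives
$$
s\,\mathbb P(\|V\|\ge s)\le d,\qquad s>0 .
$$

Under multivariate regular variation, $s\,\mathbb P(\|V\|\ge s,\ \theta(V)\in\cdot)$ converges weakly to the angular measure $\Phi$ as $s\to\infty$. The theorems below are non-asymptotic and do not require this. Its role is to make the bias of angular predictors small (Section 4).

### 2.2. Tail excess risk

Predictions take values in a closed set $\mathcal Z\subseteq[-1,1]$. The loss $\ell(z,y)\in[0,1]$ is measurable and $1$-Lipschitz in $z$. Let $g^*(v)$ minimize $\mathbb E[\ell(z,Y)\mid V=v]$ over $z$, and put
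$$
e(v,z)=\mathbb E[\ell(z,Y)-\ell(g^*(v),Y)\mid V=v]\in[0,1].
$$
The excess risk above level $t$ of a predictor $f:\mathbb R^d\to\mathcal Z$ is
$$
\mathcal E_t(f)=t\,\mathbb E\big[e(V,f(X))\,\mathbb 1\{\|V\|\ge t\}\big]\le d .
$$
The normalization is that of [4]. There, however, the fitted classifier is evaluated at the true $V$, in the limit $t\to\infty$. Here the predictor must act on $X$, as it would in use.

We observe $3n$ independent copies $(X_i,Y_i)$ of $(X,Y)$, fix an integer $1\le k\le n$, and set $t=n/k$ throughout. The pseudo-dimension of a class of functions is the Vapnik–Chervonenkis (VC) dimension of its subgraphs. Classes are assumed pointwise measurable, and minimizers are chosen measurably. We set $\operatorname{sgn}z=1$ if $z>0$ and $\operatorname{sgn}z=-1$ otherwise.

### 2.3. Ranks and scores

The first $n$ observations define the upper ranks
$$
N_j(x)=1+\#\{i\le n:X_{ij}>x_j\}.
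$$
A *score* is a vector $u\in\mathbb R^{n+1}$. Scores $u^{(1)},\dots,u^{(d)}$ define the standardization $T$ with coordinates $T_j(x)=\exp u^{(j)}_{N_j(x)}$. The rank transformation $\hat v$ corresponds to $u_i=\log((n+1)/i)$.

## 3. Minimax bounds

### 3.1. Compressing the standardization error

Let $Z_{j,1}>\dots>Z_{j,n}$ be the ordered values of $\log V_{1j},\dots,\log V_{nj}$. Put $Z_{j,0}=\infty$ and $Z_{j,n+1}=0$. A new observation with $N_j(X)=i$ almost surely satisfies
$$
Z_{j,i}\le\log V_j<Z_{j,i-1}.\tag{1}
$$
The vector $Z_j=(Z_{j,i})_{i=1}^{n+1}$ would thus be a nearly perfect score. It is not observed, but it has short approximate descriptions. Define non-increasing weights by
$$
w_i=\sqrt{k/i}\,\min\Big\{\log(ek/i),\sqrt{\log(ek)}\Big\}\quad(i\le k),\qquad w_i=1\quad(i>k).
$$

**Theorem 3.1 (Compression).** *For every integer $m\ge1$ there is a prefix-free binary code $\mathcal C_m$, depending only on $(n,k,m)$, whose words designate scores and which has the following property. For each $j$ there is a word, chosen as a function of $Z_j$, with expected length at most $660m$ and whose score $u$ satisfies*
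$$
|u_i-Z_{j,i}|\le\frac{6w_i}{\sqrt{km}},\qquad i=1,\dots,n+1 .
$$

Such a score costs $(km)^{-b}$ in approximation error, and selecting $d$ of them with the labels costs $(dm/k)^a$. The two costs are equal at
$$
m_*=\big(k^{a-b}/d^a\big)^{1/(a+b)},\qquad (km_*)^{-b}=(dm_*/k)^a=(d/k^2)^{ab/(a+b)}.\tag{2}
$$

Let $\mathcal G$ be a class of functions $(0,\infty)^d\to\mathcal Z$ with finite pseudo-dimension $V_{\mathcal G}$. The following procedure finds the balance (2) from the data.

1. From observations $1,\dots,n$, form the $N_j$ and the region $\hat R=\{x:\min_jN_j(x)\le2k\}$. For $0\le r\le\lceil\log_2(dk)\rceil$, let $\mathcal T_r$ consist of $\hat v$ and of all standardizations given by $d$ words of total length at most $2^r$ from one of the codes $\mathcal C_1,\dots,\mathcal C_k$.
2. On observations $n+1,\dots,2n$, minimize $\sum_i\ell(f(X_i),Y_i)\mathbb 1\{X_i\in\hat R\}$ to within $1$ over $f=g\circ T$, with $g\in\mathcal G$ and $T\in\mathcal T_r$. Call the result $\hat f_r$.
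3. On the last $n$ observations, minimize the same criterion over the $\hat f_r$. Call the result $\hat f$.

The procedure is invariant under increasing transformations of the covariates.

### 3.2. Upper bound

The first assumption is the Bernstein condition of [1], restricted to the tail.

**Assumption 3.1 (Variance).** There are $a\in[1/2,1]$ and $B\ge1$ such that, for every measurable $g$, the variable $h=(\ell(g(V),Y)-\ell(g^*(V),Y))\mathbb 1\{\|V\|\ge t/4\}$ satisfies
$$
t\,\mathbb Eh^2\le B\,(t\,\mathbb Eh)^{2-1/a}.
$$

It always holds with $a=1/2$ and $B=4d$. Next, write $v'\sim_\varepsilon v$ if $\max_j|\log(v_j'/v_j)|\le\varepsilon$, and define
$$
\omega_s(g,\varepsilon)=s\,\mathbb E\Big[\sup_{v'\sim_\varepsilon V}e(V,g(v'))\,\mathbb 1\{\|V\|\ge s\}\Big].
$$

**Assumption 3.2 (Sensitivity).** There are $g_0\in\mathcal G$, $b\in(0,1]$, $c>0$ and $\beta\ge0$ such that $\omega_s(g_0,\varepsilon)\le\beta+c\,\varepsilon^{2b}$ for all $s\ge t/4$ and $\varepsilon>0$.

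The number $\beta$ is a bias term. No density is required, and no part of the sphere is excluded.

**Theorem 3.2.** *Let Assumptions 3.1 and 3.2 hold, and let $(V_{\mathcal G}+d)\log(dk)\le k$. Then*
$$
\mathbb E\,\mathcal E_t(\hat f)\le C\left[\beta+\Big(\frac{(V_{\mathcal G}+d)\log(dk)}{k}\Big)^{a}+\Big(\frac d{k^2}\Big)^{ab/(a+b)}\right],\tag{3}
$$
*where $C$ depends only on $b$, $B$ and $c$.*

**Remark 3.1 (The three rates).** With known margins, empirical risk minimization is bounded by the first two terms of (3), by Lemma B.1. If $b\ge a$, the second term dominates the third. If $b<a$, the third dominates for large $k$. Empirical risk minimization over $\mathcal G\circ\hat v$ then satisfies (3) with the third term replaced by $(d/k)^b$; see the end of Appendix C.

### 3.3. Lower bounds

A *learner* is any rule that produces a predictor from the sample. A *two-step learner of dimension $p$* first chooses a class of predictors of pseudo-dimension at most $p$, using $X_1,\dots,X_{3n}$ only. It then picks an element of this class in any way, labels included. Fitting a class $\mathcal G$ after standardizing by ranks, by smoothed distribution functions or by generalized Pareto tails gives such a learner, with $p=V_{\mathcal G}$.

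**Theorem 3.3.** *Consider binary classification with the $0$–$1$ loss. Let $a\in[1/2,1]$, $0<b<a$, $B\ge10$, $c\ge200$ and $t\ge12$. Let $\mathcal P$ be the set of laws that have Bayes rule*
$$
g^\circ(v)=\operatorname{sgn}\big(\max\nolimits_{j<d}v_j-v_d\big)
$$
*and satisfy Assumptions 3.1 and 3.2 with $g_0=g^\circ$ and $\beta=0$. There is a constant $C=C(a,b)$ with the following properties.*

*(i) If $d\le k^{1-b/a}$, every learner $\tilde f$ satisfies*
$$
\sup_{\mathcal P}\mathbb E\,\mathcal E_t(\tilde f)\ge C^{-1}(d/k^2)^{ab/(a+b)}.
$$

*(ii) Every two-step learner $\tilde f$ of dimension $p\le k$ satisfies*
$$
\sup_{\mathcal P}\mathbb E\,\mathcal E_t(\tilde f)\ge C^{-1}\big(k(1+p/d)\big)^{-b}.
$$

When the third term of (3) exceeds the second, (2) gives $m_*\ge1$, which is the condition in (i). In that regime, the minimax risk is therefore determined up to a constant free of $n$, $k$ and $d$.

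The phenomenon is not confined to specially constructed laws. Fix a law $Q$ of $(V,Y)$, and let $\mathcal P(Q)$ be the set of all laws of $(X,Y)$ with continuous margins for which $(V,Y)\sim Q$. Write $V'=(V_2,\dots,V_d)$. The next assumption says that a piece of decision boundary $v_1=\varphi(v')$ runs through the tail.

**Assumption 3.3 (Boundary).** There are constants $b\in(0,1]$, $c_1>0$ and $t_0\ge1$, a Borel set $D$ and a Borel map $\varphi:D\to(0,\infty)$ such that:

(i) the measure $\mathbb P(V'\in D,\ \varphi(V')\in\mathrm ds)$ is at least $c_1s^{-2}\,\mathrm ds$ on $[t_0,\infty)$;

(ii) given $V'=v'\in D$, the variable $\Delta=\log(V_1/\varphi(V'))$ has a density $q(\cdot\mid v')$, and
$$
q(\delta\mid v')\;e\big((\varphi(v')\exp\delta,\,v'),z\big)\ge c_1|\delta|^{2b-1}
$$
whenever $0<|\delta|\le c_1$ and $\operatorname{sgn}z\ne\operatorname{sgn}\delta$.

Let $Q_s$ and $Q_s^0$ be the conditional laws of $(V',Y)$ and of $V'$, respectively, given $V_1=s$. The Hellinger distance is defined by $H^2(P,P')=\int(\sqrt{\mathrm dP}-\sqrt{\mathrm dP'})^2$.

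**Theorem 3.4 (Known dependence structure).** *Let $Q$ satisfy Assumption 3.3, and let $t\ge t_0$. The following bounds hold with $C$ independent of $n$, $k$ and $p$, even for learners that know $Q$.*

*(i) Suppose that $H(Q_s,Q_{s'})\le c_2|\log(s/s')|^\kappa$ for all $s,s'\ge t_0$, where $\kappa\in(0,1]$. Then every learner satisfies*
$$
\sup_{\mathcal P(Q)}\mathbb E\,\mathcal E_t(\tilde f)\ge C^{-1}k^{-2b/(1+\kappa)}.
$$

*(ii) Suppose that $H(Q^0_s,Q^0_{s'})\le c_2|\log(s/s')|$ for all $s,s'\ge t_0$. Then every two-step learner of dimension $p\le k$ satisfies*
$$
\sup_{\mathcal P(Q)}\mathbb E\,\mathcal E_t(\tilde f)\ge C^{-1}(k(p+1))^{-b}.
$$

For $\kappa=b/a$, as in Section 4.3, the exponent in (i) is $2ab/(a+b)$. The risk of a rank-based learner is constant over $\mathcal P(Q)$, so for such learners the bounds hold for every choice of margins.

**Remark 3.2 (Regular margins).** For $\kappa<1$, the unknown margin in the proof of (i) is smooth, and its survival function is within a factor $1+o(k^{-1/2})$ of an exactly exponential one. For $\kappa=1/2$, its log-density is Lipschitz uniformly in $k$. A marginal tail model that is accurate to $o(k^{-1/2})$ therefore does not remove the price.

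## 4. Applications to statistical learning

Let $Y\in[-1,1]$ and $\eta(v)=\mathbb E[Y\mid V=v]$. As in [3, 11], suppose that $V$ is regularly varying and that, for some function $\eta_\infty$ on the sphere,
$$
\chi(s)=\sup_{\|v\|\ge s}|\eta(v)-\eta_\infty(\theta(v))|\to0,\qquad s\to\infty.
$$
We use the fact that $v'\sim_\varepsilon v$ implies $\|\theta(v')-\theta(v)\|\le2\varepsilon$.

### 4.1. Classification in extreme regions

Take $Y\in\mathcal Z=\{-1,1\}$ and $\ell(z,y)=\mathbb 1\{z\ne y\}$. Suppose that $g_0=\operatorname{sgn}\eta_\infty\circ\theta$ belongs to $\mathcal G$. Let $\partial_\varepsilon$ be the closed set of angles at distance at most $\varepsilon$ from both $\{\eta_\infty>0\}$ and its complement. Then
$$
\omega_s(g_0,\varepsilon)\le d\,\chi(s)+s\,\mathbb P(\|V\|\ge s,\ \theta(V)\in\partial_{2\varepsilon}).
$$

Assume that $\Phi(\partial_\varepsilon)\le c\varepsilon/2$. This is the hull condition of [4, Assumption 3.1(iii)], imposed on the Bayes set only. By the portmanteau theorem, the last term has upper limit at most $c\varepsilon$. This holds uniformly in $\varepsilon$, because the term is bounded and monotone in $\varepsilon$. Assumption 3.2 thus holds with $b=1/2$ and with $\beta\to0$ as $t\to\infty$.

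Without a noise condition, (3) gives the rate $k^{-1/2}$ up to a logarithm. If $|\eta|\ge\zeta>0$ on $\{\|v\|\ge t/4\}$, then $a=1$ and $B=1/\zeta$, so that
$$
\mathbb E\,\mathcal E_t(\hat f)\le C\Big[\beta+\frac{(V_{\mathcal G}+d)\log(dk)}k+\frac{d^{1/3}}{k^{2/3}}\Big].
$$

### 4.2. Regression in extreme regions

Take $\mathcal Z=[-1,1]$ and $\ell(z,y)=(z-y)^2/4$. Then $e(v,z)=(z-\eta(v))^2/4$, and Assumption 3.1 always holds with $a=1$ and $B=4$.

Suppose that $\eta_\infty\circ\theta\in\mathcal G$ and that $\eta_\infty$ is Hölder continuous with exponent $b$ and constant $L$. Then Assumption 3.2 holds with $c=2dL^2$ and $\beta=d\,\chi(t/4)^2/2$. For fixed $d$ and $\mathcal G$,
$$
\mathbb E\,\mathcal E_t(\hat f)=O\Big(\chi(t/4)^2+\frac{\log k}k+k^{-2b/(1+b)}\Big).
$$
This answers the question of [3] for the risk at level $n/k$, and does so with fast rates.

### 4.3. An example with exact rates

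Let $V$ have the multivariate Pareto density $d!\,(1+\sum_j(v_j-1))^{-d-1}$ on $(1,\infty)^d$. Let $Y\in\{-1,1\}$ satisfy
$$
\eta(V)=\eta_0(\log(V_1/V_2)),\qquad \eta_0(\delta)=\zeta\operatorname{sgn}(\delta)\min(|\delta|,1)^\nu .
$$
Here either $0<\zeta<1$ and $0\le\nu<1/2$, or $(\zeta,\nu)=(1,0)$, the noiseless case. Let $\mathcal G$ be any fixed class of finite pseudo-dimension that contains the Bayes rule.

Appendix E verifies the hypotheses of Theorems 3.2 and 3.4, with $\beta=0$ and $\kappa=b/a$. The resulting rates are as follows. The first column is an upper bound up to a logarithm, and the other two are exact orders.

| | Known margins | Best two-step learner of fixed dimension | Minimax over $\mathcal P(Q)$, attained by $\hat f$ |
|---|---|---|---|
| Classification | $k^{-(1+\nu)/(1+2\nu)}$ | $k^{-(1+\nu)/2}$ | $k^{-(2+2\nu)/(3+2\nu)}$ |
| Regression | $k^{-1}$ | $k^{-(1+2\nu)/2}$ | $k^{-(2+4\nu)/(3+2\nu)}$ |

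In particular, the noiseless problem of predicting which of two covariates is the more extreme on its own scale has minimax rate $k^{-2/3}$. Comparing their ranks gives $k^{-1/2}$.

## 5. Conclusion

When the rank transformation is the bottleneck, the optimal exponent is the harmonic mean of the known-margins exponent and the rank exponent. Reaching it requires a standardization that uses the labels. Since $k=n$ is allowed in Theorem 3.2, the improvement also applies to ordinary learning with quantile-normalized features.

Several questions remain open. The procedure searches exponentially many scores, and we give no polynomial-time version. The bounds hold in expectation, and no optimality is claimed for the second term of (3). Minimum-volume sets are not covered, because their loss itself involves the unknown margins.

## Appendix A. Proof of Theorem 3.1

Drop the index $j$. By Rényi's representation [17], the variables $E_l=l(Z_l-Z_{l+1})$, $1\le l\le n$, are independent and standard exponential. Put
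$$
\xi_l=\frac{E_l-1}{l\,w_l},\qquad S_i=\sum_{l=i}^n\xi_l,\qquad S_{n+1}=0 .
$$
Then $Z_i=\sum_{l=i}^n\{1/l+w_l(S_l-S_{l+1})\}$. Grouping the indices $l\le k$ according to $\lfloor\log(k/l)\rfloor$ gives
$$
\sum_l\mathbb E\xi_l^2\le\frac1k\sum_{l\le k}\Big(\frac1{l\log^2(ek/l)}+\frac1{l\log(ek)}\Big)+\sum_{l>k}\frac1{l^2}\le\frac6k .\tag{4}
$$

Given a sequence $S'$ with $S'_{n+1}=0$, define the score $u_i=\sum_{l=i}^n\{1/l+w_l(S'_l-S'_{l+1})\}$. Since $w$ is non-increasing, summation by parts gives
$$
|u_i-Z_i|\le2w_i\max_l|S_l-S_l'|.\tag{5}
$$
With $\tau=(km)^{-1/2}$, it is therefore enough to encode $S$ to within $3\tau$.

**A tree of intervals.** The variance of an interval of indices is the sum of the $\mathbb E\xi_l^2$ over it. Every non-empty interval has a median index, whose removal leaves two intervals, possibly empty, each with at most half the variance. Repeating this from $\{1,\dots,n\}$ defines a deterministic binary tree. At depth $r$ it has at most $2^r$ nodes, each with variance at most $6\cdot2^{-r}/k$.

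Call a node $[i_0,i_1]$ *bad* if $|S_i-S_{i_1+1}|>\tau$ for some $i$ in it. Since $\mathbb E(E_l-1)^4=9$, the fourth moment of a sum of the $\xi_l$ is at most nine times its squared variance. By Doob's maximal inequality, a node at depth $r$ is bad with probability at most $(18m2^{-r})^2$. The expected number of bad nodes is thus at most
$$
\sum_{r\ge0}2^r\min\{1,(18m2^{-r})^2\}\le72m .
$$

**The code.** Starting from the root, split bad nodes and stop at the others. If $K$ splits occur, then $\mathbb EK\le72m$. The indices are partitioned into $2K+1$ blocks: $K$ medians and $K+1$ intervals that are not bad.

Describe the partition by one bit per visited node, in depth-first order. Then, for each block $[i_0,i_1]$, record the integer
$$
y=\lfloor S_{i_0}/\tau\rfloor-\lfloor S_{i_1+1}/\tau\rfloor
$$
in $|y|+2$ bits, using a sign bit and unary notation. For an empty block take $y=0$. This code is prefix-free.

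A word determines $S'_i=\tau\lfloor S_{i_0}/\tau\rfloor$ on each block, and $|S_i-S_i'|\le3\tau$. On an interval that is not bad, $|y|\le1$. At a median $l$, we have $|y|\le2+\xi_l^2/\tau^2$. The length is therefore at most $9K+4+\sum_l\xi_l^2/\tau^2$. By (4), its expectation is at most $660m$. ∎

## Appendix B. Risk minimization on rare events

From here on, $C$ may change from line to line. For a set $R$, write $\mathcal E_R(f)=t\,\mathbb E[e(V,f(X))\mathbb 1_R(X)]$.

**Lemma B.1.** *Let Assumption 3.1 hold, and suppose that $X\in R$ implies $\|V\|\ge t/4$ almost surely. Let $\mathcal F$ be a union of $M$ classes of predictors, each of pseudo-dimension at most $p$. Let $\tilde f$ minimize $\sum_{i\le n}\ell(f(X_i),Y_i)\mathbb 1_R(X_i)$ over $\mathcal F$ to within $1$. With $\Gamma=1+\log M+p\log(dk)$ and a universal constant $C$,*
$$
\mathbb E\,\mathcal E_R(\tilde f)\le4\inf_{f\in\mathcal F}\mathcal E_R(f)+C\big[(B\Gamma/k)^a+\Gamma/k\big].
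$$

*Proof.* Put $h_f=(\ell(f(X),Y)-\ell(g^*(V),Y))\mathbb 1_R(X)$. Let $P$ and $P_n$ denote the true and empirical means. Let $\mathcal H$ be either $\{h_f\}$ or $\{-h_f^2/2\}$. We claim that, for $0<\alpha\le1$,
$$
\mathbb E\sup_{h\in\mathcal H}\big\{(P-P_n)h-\alpha(Ph^2+P_nh^2)\big\}\le\frac{C\Gamma}{\alpha n}.\tag{6}
$$
Symmetrization with a ghost sample bounds the left side by
$$
\frac2n\,\mathbb E\sup_h\sum_i(\sigma_ih_i-\alpha h_i^2),
$$
where $h_i=h(X_i,Y_i)$ and the $\sigma_i$ are independent random signs.

Condition on the sample, and let $K$ be the number of points in $R$. The sum vanishes if $K=0$. Otherwise, group the predictors according to which of the levels $-1,-1+1/K,\dots,1$ they exceed at these points. Sauer's lemma states that a class of VC dimension $p$ cuts at most $(N+1)^p$ subsets out of $N$ points. There are therefore at most $M(2K+1)^{2p}$ groups. Within a group the sum varies by at most $3$, since $h_i$ is bounded by $1$ and $1$-Lipschitz in $f(X_i)$.

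For fixed $h$, we have $\mathbb E_\sigma\exp\{2\alpha\sum_i(\sigma_ih_i-\alpha h_i^2)\}\le1$. The conditional expectation of the supremum is thus at most
$$
3+\frac{\log M+2p\log(2K+1)}{2\alpha}.
$$
Since $\mathbb EK\le4dk$, Jensen's inequality gives (6).

Apply (6) to $\{-h_f^2/2\}$ with $\alpha=1$ and use $h_f^4\le h_f^2$. This gives $\mathbb E\sup_f(P_nh_f^2-3Ph_f^2)\le C\Gamma/n$. Together with (6) for $\{h_f\}$, it yields
$$
\mathbb E\sup_f\{(P-P_n)h_f-4\alpha Ph_f^2\}\le C\Gamma/(\alpha n).
$$

Let $x=\mathbb E\,\mathcal E_R(\tilde f)$, which we may assume positive, and let $\vartheta=2-1/a$. For each $f\in\mathcal F$ we have $P_nh_{\tilde f}\le P_nh_f+1/n$. Assumption 3.1 and Jensen's inequality then give
$$
x\le\mathcal E_R(f)+4\alpha Bx^{\vartheta}+C\Gamma/(\alpha k).
$$
Take $\alpha=\min\{1,x^{1-\vartheta}/(8B)\}$, so that the middle term is at most $x/2$. It follows that $x\le4\mathcal E_R(f)$, or $x\le C\Gamma/k$, or $x^{1/a}\le CB\Gamma/k$. ∎

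## Appendix C. Proof of Theorem 3.2

Put $\lambda=24\log(dk)$. If $k<2\lambda$, the hypothesis of the theorem bounds $d$ and $k$ by absolute constants, and (3) follows from $\mathcal E_t\le d$. Assume therefore that $k\ge2\lambda$. Let $q_0\ge1$ be the largest integer with $2^{-q_0}k\ge\lambda$.

**A good event.** Let $K_j(s)=\#\{i\le n:V_{ij}>s\}$, and let $E_{j,l}$ be the exponential variables of Appendix A for margin $j$. Let $\mathcal A$ be the event that, for all $j$:

- $E_{j,l}\le\lambda\max(1,l/k)$ for $1\le l\le n$;
- $K_j(2^qt)\ge2^{-q-1}k$ for $1\le q\le q_0$;
- $K_j(t)<2k$, and $K_j(t/4)\ge2k$ if $t\ge4$.

A binomial variable with mean $\mu$ falls below $\mu/2$ with probability at most $\exp(-\mu/8)$, and reaches $2\mu$ with probability at most $\exp(-\mu/3)$. Also $\sum_l\exp\{-\lambda\max(1,l/k)\}\le2k\exp(-\lambda)$. Hence $\mathbb P(\mathcal A^c)\le C(dk)^{-2}$.

On $\mathcal A$, up to null sets for a new observation,
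$$
\{\|V\|\ge t\}\subseteq\{X\in\hat R\}\subseteq\{\|V\|\ge t/4\}.
$$
In particular $\mathcal E_t\le\mathcal E_{\hat R}$, because $e\ge0$.

**Approximation error.** Take $m=\lceil m_*\rceil$ if $b<1$, and $m=\lceil\log k\rceil$ if $b=1$. In both cases $1\le m\le k$ and $dm\le Ck$. Let $T$ be the standardization given by the $d$ words of Theorem 3.1. Their total length $L$ satisfies $\mathbb EL\le660dm$.

Work on $\mathcal A$, and consider a new observation with $\|V\|<2^qt$, where $1\le q\le q_0$. For each $j$, the rank $i=N_j(X)$ satisfies $i-1\ge2^{-q-1}k$. The interval in (1) has length $E_{j,i-1}/(i-1)\le2^{q+1}\lambda/k$. By Theorem 3.1, $T(X)\sim_{\varepsilon_q}V$ with
$$
\varepsilon_q=C\Big[\frac{2^{q/2}\min\{q,\sqrt{\log(ek)}\}}{\sqrt{km}}+\frac{2^q\lambda}k\Big].
$$

Split $\{\|V\|\ge t/4\}$ at the levels $2t,4t,\dots,2^{q_0}t$. For $q\le q_0$, the $q$-th shell lies in $\{2^{q-3}t\le\|V\|<2^qt\}$. Applying Assumption 3.2 with $s=2^{q-3}t$ gives
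$$
\mathcal E_{\hat R}(g_0\circ T)\le\sum_{q=1}^{q_0}2^{3-q}(\beta+c\,\varepsilon_q^{2b})+d\,2^{-q_0}.\tag{7}
$$

The last term is at most $2d\lambda/k$. The first part of $\varepsilon_q$ contributes at most $C(km)^{-b}$ if $b<1$, and at most $C\log^2(ek)/(km)$ if $b=1$.

The second part contributes at most $C\lambda/k$ if $b>1/2$, and at most $Cq_0(\lambda/k)^{2b}$ if $b\le1/2$. The latter is at most $C(d/k^2)^{ab/(a+b)}$, because
$$
0<\frac b{1+2b}\le\frac{ab}{a+b}\le\frac b{1+b}<b .
$$
In view of (2), the right side of (7) is bounded by the right side of (3).

**Stochastic error.** Condition on the first $n$ observations, and suppose that $\mathcal A$ holds and $L\le dk$. Then $T\in\mathcal T_r$ for $r=\lceil\log_2L\rceil$. Kraft's inequality gives $|\mathcal T_r|\le1+k2^{2L}$.

Apply Lemma B.1 to $\hat f_r$, with $p=V_{\mathcal G}$. Then apply it to the final selection, conditionally on the first $2n$ observations, with $p=0$. The conditional mean of $\mathcal E_t(\hat f)$ is at most
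$$
16\,\mathcal E_{\hat R}(g_0\circ T)+C\big[(\Gamma/k)^a+\Gamma/k\big],\qquad \Gamma=L+(V_{\mathcal G}+1)\log(dk).
$$

Since $\mathbb E\Gamma\le Ck$, the bracket has mean at most $C(\mathbb E\Gamma/k)^a$. The excluded cases contribute at most
$$
d\,\mathbb P(\mathcal A^c)+d\,\mathbb P(L>dk)\le Cdm/k\le C(dm/k)^a .
$$
The choice of $m$ and (2) now give (3). ∎

**The rank transformation.** To prove the last claim of Remark 3.1, take $S'=0$ in (5). The resulting score differs from $\log((n+1)/i)$ by at most $1/i$. Thus (7) holds for $T=\hat v$, with $(km)^{-1/2}$ replaced by the maximum of $|S_i|$ over all indices and margins. By (4) and Doob's inequality, this maximum has second moment at most $24d/k$. For $b<1$, Jensen's inequality and Lemma B.1 give the claim.

## Appendix D. Proofs of the lower bounds

**Lemma D.1.** *Let $P_\sigma$, $\sigma\in\{-1,1\}^M$, be laws of $(X,Y)$. Let $\pi$ be a probability measure on $\mathbb R^d$, and let $A_1,\dots,A_M$ be disjoint sets with $\pi(A_l)=1/M$. Suppose that, under $P_\sigma$, every predictor satisfies*
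$$
\mathcal E_t(f)\ge\rho\sum_l\pi(A_l\cap\{\operatorname{sgn}f\ne\sigma_l\}).\tag{8}
$$
*Let $O$ be an observation whose laws under any two $\sigma$ that differ in one coordinate are within total variation distance $1/10$. Let $\mathcal F(O)$ be a class of pseudo-dimension at most $p$. If $M\ge C_0(p+1)$, where $C_0$ is a universal integer, then*
$$
\max_\sigma\mathbb E_\sigma\inf_{f\in\mathcal F(O)}\mathcal E_t(f)\ge\rho/64 .
$$

*Proof.* Identify $\sigma$ with $\sum_l\sigma_l\mathbb 1_{A_l}$, and measure the distance between two sign functions by the $\pi$-measure of the set where they disagree. Let $\Sigma(O)$ be the set of $\sigma$ at distance less than $1/32$ from $\operatorname{sgn}f$ for some $f\in\mathcal F(O)$.

By Haussler's theorem [10], a class of sets of VC dimension $p$ can be covered, in this distance, by $e(p+1)(2e/r)^p$ balls of radius $r$. Take $r=1/32$. Two elements of $\Sigma(O)$ associated with the same ball differ in at most $M/8$ coordinates. A Hamming ball of that radius has at most $2^{0.55M}$ elements. Hence $|\Sigma(O)|\le2^{0.6M}$ if $C_0$ is large enough.

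Let $\sigma$ be uniformly distributed, and let $\operatorname{Ent}$ denote entropy in bits. The entropy of a Bernoulli$(x)$ variable is at least $2\min(x,1-x)$. Given $O$ and the other coordinates, $\sigma_l$ cannot be guessed with error probability below $0.45$. Therefore
$$
0.9M\le\sum_l\operatorname{Ent}(\sigma_l\mid O,\sigma_{-l})\le\operatorname{Ent}(\sigma\mid O)\le1+0.6M+0.4M\,\mathbb P(\sigma\notin\Sigma(O)).
$$
For $M\ge10$ this gives $\mathbb P(\sigma\notin\Sigma(O))\ge1/2$, and (8) completes the proof. ∎

For a general learner, take $O$ to be the whole sample, $\mathcal F=\{\tilde f\}$ and $p=0$. For a two-step learner, take $O$ to be the covariates. Any independent randomization can be included in $O$. In either case it is enough to check that $3nH^2\le1/100$ for the laws of one observation under neighbouring $\sigma$.

Fix a smooth function $\psi:\mathbb R\to[0,1]$, supported in $(0,1)$, equal to $1$ on $[1/4,3/4]$ and with $|\psi'|\le5$. For $\sigma\in\{-1,1\}^m$ and $0<\varepsilon\le1/(40m)$, put
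$$
\psi_\sigma(x)=\varepsilon\sum_{l=1}^m\sigma_l\,\psi(mx-l+1).
$$
Below, $c_0$ is a sufficiently small constant. All our choices have $m\le Ck$ and $\varepsilon\le Cc_0(km)^{-1/2}$, so they respect the restriction on $\varepsilon$.

### Proof of Theorem 3.3

**Construction.** Let $\sigma=(\sigma_{jl})$, with $j<d$ and $l\le m$, so that $M=(d-1)m$. Set $X=-W$ with $W\in[0,t]^d$. We construct the measure $tP_\sigma$ so that its margins have the distribution functions
$$
G_j(w)=w-\psi_{\sigma_j}(2w-1)\quad(j<d),\qquad G_d(w)=w .
$$
Then $V_j=t/G_j(W_j)$ and $|G_j'-1|\le10\varepsilon m\le1/4$.

Divide $I=[1/2,1]$ into $m$ equal cells. Let $J$ be the union of their middle halves, which has length $1/4$. Put
$$
\vartheta=2-1/a,\qquad\gamma=\varepsilon^{2b\vartheta}/8,\qquad\gamma'=\gamma/(d-1),\qquad\zeta=\varepsilon^{2b(1-\vartheta)}/2 .
$$
The measure $tP_\sigma$ is the sum of four components. Coordinates not mentioned are independent and uniform on $[8,12]$.

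1. For each $j<d$, a part of mass $\gamma'$ in which $W_j=W_d$ is uniform on $J$. In the $l$-th cell, $\mathbb E[Y\mid W]=\zeta\sigma_{jl}$.
2. A part of mass $4-\gamma'$ with $Y=1$, in which each $W_j$, $j<d$, has density $G_j'-4\gamma'\mathbb 1_J\ge1/4$ on $[0,4]$. These coordinates are either all equal and outside $I$ (mass $7/2$), or all in $I$ and independent (mass $1/2-\gamma'$).
3. A part of mass $4-\gamma$ with $Y=-1$, in which $W_d$ has density $1-4\gamma\mathbb 1_J$ on $[0,4]$.
4. A part with $Y=-1$ in which all coordinates are equal, with density $1-(1-\gamma'/4)\mathbb 1_{[8,12]}$ on $(4,t]$.

For every coordinate, the first three components put mass $4-\gamma'$ uniformly on $[8,12]$. The margins are therefore the $G_j$, and the total mass is $t$. The components are mutually singular, and the Bayes rule is $g^\circ$.

**Assumptions.** The event $\{\|V\|\ge t/4\}$ consists of components 1–3, whose total mass is at most $8$. Suppose that a classifier disagrees with $g^\circ$ on mass $x_1\le\gamma$ in component 1 and on mass $x_2\le8$ in components 2 and 3. Then
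$$
t\,\mathbb Eh^2=x_1+x_2\le2(\zeta x_1)^\vartheta+8x_2^\vartheta\le10\,(t\,\mathbb Eh)^\vartheta,
$$
which is Assumption 3.1.

The quantity $|\log(\max_{j<d}V_j/V_d)|$ is at least $\varepsilon$ in component 1, and at least $\log2$ in components 2 and 3. In component 1 we have $\|V\|\le2t$. Moreover, $s\,\mathbb P(\|V\|\ge s)$ is at most $16$ for $t/4\le s\le2t$, and equals $2$ for $s>2t$. As $\gamma\zeta=\varepsilon^{2b}/16$, it follows that
$$
\omega_s(g^\circ,\varepsilon')\le2\gamma\zeta\,\mathbb 1\{\varepsilon'\ge\varepsilon/2\}+16\,\mathbb 1\{\varepsilon'\ge1/3\}\le200\,(\varepsilon')^{2b}.
$$
Hence $P_\sigma\in\mathcal P$.

**Loss and information.** Let $\pi$ be the normalized law of $X$ in component 1, which does not depend on $\sigma$. Then (8) holds with one set for each pair $(j,l)$ and with $\rho=\varepsilon^{2b}/16$.

Changing $\sigma_{jl}$ has two effects. In the product part of component 2, it changes one marginal density by at most $20\varepsilon m$ on one cell. In component 1, it reverses the label bias on mass $\gamma'/m$. Therefore
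$$
3nH^2\le Ck\Big(\varepsilon^2m+\frac{\varepsilon^{2b/a}}{dm}\Big),
$$
and the second term is absent if only $X$ is observed.

For (i), we have $1\le m_*\le k$. Take $m=\lceil C_0m_*\rceil$ and $\varepsilon=c_0(km_*)^{-1/2}$. By (2), the last bound is at most $C(c_0^2+c_0^{2b/a})$, and $\rho$ is a constant multiple of $(d/k^2)^{ab/(a+b)}$.

For (ii), take $m=\lceil C_0(p+1)/(d-1)\rceil$ and $\varepsilon=c_0(km)^{-1/2}$. Lemma D.1 gives both claims. ∎

### Proof of Theorem 3.4

Let $(V,Y)\sim Q$. Set $X_j=V_j$ for $j\ge2$, and define $X_1$ by
$$
X_1+\psi_\sigma(X_1)=\log(V_1/t).
$$
The map $x\mapsto x+\psi_\sigma(x)$ is an increasing diffeomorphism that preserves each cell $I_l=[(l-1)/m,l/m]$. The law $P_\sigma$ of $(X,Y)$ thus belongs to $\mathcal P(Q)$.

**Information.** On $[0,1]$, the density of $X_1$ is $t^{-1}(1+\psi_\sigma'(x))\exp\{-x-\psi_\sigma(x)\}$. Given $X_1=x$, the remaining variables have law $Q_s$ with $s=t\exp\{x+\psi_\sigma(x)\}$. Neighbouring laws differ only when $X_1$ lies in one cell. Under the hypothesis of (i), this gives
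$$
3nH^2\le Ck\big(\varepsilon^2m+\varepsilon^{2\kappa}/m\big).\tag{9}
$$
Under the hypothesis of (ii), the laws of $X$ satisfy (9) with $\kappa=1$.

**Loss.** Put $u(v')=\log(\varphi(v')/t)$. Let $A_l$ be the set of $(x_1,v')$ such that $v'\in D$, $u(v')$ lies in the middle third of $I_l$, and $|x_1-u(v')|\le\varepsilon/2$. These sets are disjoint.

On $A_l$ we have $\psi_\sigma(x_1)=\sigma_l\varepsilon$ and $V_1\ge t$. Hence $\Delta=x_1-u(v')+\sigma_l\varepsilon$ has sign $\sigma_l$, and its absolute value lies in $[\varepsilon/2,3\varepsilon/2]$.

Let $\Lambda$ be the product of Lebesgue measure with $t$ times the law of $V'$. For small $c_0$, Assumption 3.3 gives
$$
\mathcal E_t(f)\ge C^{-1}\varepsilon^{2b-1}\sum_l\Lambda(A_l\cap\{\operatorname{sgn}f\ne\sigma_l\}),\qquad\Lambda(A_l)\ge\frac{\varepsilon}{Cm}.
$$
Let $\pi$ be the average of the normalized restrictions of $\Lambda$ to the $A_l$. Then (8) holds with $M=m$ and $\rho=\varepsilon^{2b}/C$.

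For (i), take $m=C_0\lceil k^{(1-\kappa)/(1+\kappa)}\rceil$ and $\varepsilon=c_0k^{-1/(1+\kappa)}$. For (ii), take $m=C_0(p+1)$ and $\varepsilon=c_0(km)^{-1/2}$. In both cases (9) is at most $1/100$, and Lemma D.1 applies. ∎

## Appendix E. Proofs for the example

Constants in this appendix may depend on $d$, $\zeta$ and $\nu$.

**Covariates.** Put $A=1+\sum_{j\ge2}(V_j-1)\ge1$. Given $V'$, the density of $\log V_1$ at $\log v$ is
$$
d\,vA^d/(A+v-1)^{d+1}\le d,\qquad v>1 .\tag{10}
$$
By symmetry, the same bound holds for $\log V_2$ given the other coordinates. So $\Delta=\log(V_1/V_2)$ has conditional density at most $d$ given any single $V_j$. By a union bound,
$$
s\,\mathbb P(\|V\|\ge s,\ \Delta\in\mathrm d\delta)\le d^2\,\mathrm d\delta,\qquad s>0 .\tag{11}
$$

Given $V_1=s$, the density of $V'$ is $d!\,s^2(s+\sum_{j\ge2}(v_j-1))^{-d-1}$. Its logarithm is Lipschitz in $\log s$, uniformly in $v'$. This gives the hypothesis of Theorem 3.4(ii). It also shows that the conditional law of $((V_j-1)/s)_{j\ge2}$ does not depend on $s$ and has a positive density.

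Take $\varphi(v')=v_2$, $t_0=3$ and $D=\{v':v_2=\max_{j\ge2}v_j\ge3\}$. By the last observation and symmetry, $\mathbb P(V'\in D\mid V_2=s)$ is bounded below for $s\ge3$. This is Assumption 3.3(i). On $D$ we have $v_2\le A\le dv_2$, so (10) shows that $q(\delta\mid v')$ is bounded below for $|\delta|\le1$.

**Labels.** Separating $|\delta|\le2r$ from its complement and using $\nu<1/2$ gives
$$
\int\sup_{|x|\le r}\big(\eta_0(\delta+x)-\eta_0(\delta)\big)^2\,\mathrm d\delta\le Cr^{1+2\nu},\qquad r>0.\tag{12}
$$
In all the cases considered, the squared Hellinger distance between two label distributions is at most $C$ times the squared difference of their means. Since $\Delta$ has a bounded density given $V_1$, (12) and the bound for $Q_s^0$ give the hypothesis of Theorem 3.4(i) with $\kappa=(1+2\nu)/2$.

**Classification.** A wrong prediction costs $e=|\eta_0(\Delta)|$. This gives Assumption 3.3(ii) with $b=(1+\nu)/2$. An $\varepsilon$-perturbation changes the Bayes prediction only if $|\Delta|\le2\varepsilon$. By (11), Assumption 3.2 holds with the same $b$ and with $\beta=0$.

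Again by (11), a disagreement set with $t\,\mathbb Eh^2=x$ has $t\,\mathbb Eh\ge\zeta r^\nu(x-8d^2r)$ for $0<r\le1$. Taking $r=x/(16d^2)$ gives Assumption 3.1 with $a=(1+\nu)/(1+2\nu)$.

**Regression.** Here $a=1$. A prediction of the wrong sign costs at least $\eta_0(\Delta)^2/4$, which gives Assumption 3.3(ii) with $b=(1+2\nu)/2$. By (11) and (12), Assumption 3.2 holds with the same $b$ and with $\beta=0$.

In both problems $\kappa=b/a<1$. The table follows from Theorems 3.2 and 3.4 and Remark 3.1. ∎

## References

[1] Bartlett, P. L. and Mendelson, S. (2006). Empirical minimization. *Probab. Theory Related Fields* 135, 311–334.

[2] Birman, M. Š. and Solomjak, M. Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. *Math. USSR-Sb.* 2, 295–317.

[3] Clémençon, S., Huet, N. and Sabourin, A. On regression in extreme regions. arXiv:2303.03084.

[4] Clémençon, S., Jalalzai, H., Lhaut, S., Sabourin, A. and Segers, J. (2023). Concentration bounds for the empirical angular measure with statistical learning applications. *Bernoulli* 29, 2797–2827.

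[5] Clémençon, S. and Sabourin, A. Weak signals and heavy tails: learning theory meets extreme value analysis. arXiv:2504.06984.

[6] Dereich, S. and Scheutzow, M. (2006). High-resolution quantization and entropy coding for fractional Brownian motion. *Electron. J. Probab.* 11, 700–722.

[7] Einmahl, J. H. J., de Haan, L. and Piterbarg, V. I. (2001). Nonparametric estimation of the spectral measure of an extreme value distribution. *Ann. Statist.* 29, 1401–1423.

[8] Einmahl, J. H. J. and Segers, J. (2009). Maximum empirical likelihood estimation of the spectral measure of an extreme-value distribution. *Ann. Statist.* 37, 2953–2989.

[9] Engelke, S., Gnecco, N. and Sabourin, A. (2026). Extrapolation in statistical learning with extreme value theory. arXiv:2605.01909.

[10] Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory Ser. A* 69, 217–232.

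[11] Jalalzai, H., Clémençon, S. and Sabourin, A. (2018). On binary classification in extreme regions. *Advances in Neural Information Processing Systems* 31.

[12] Le Morvan, M. and Vert, J.-P. (2017). Supervised quantile normalisation. arXiv:1706.00244.

[13] Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. *Proceedings of COLT*.

[14] Maiorov, V. and Ratsaby, J. (1999). On the degree of approximation by manifolds of finite pseudo-dimension. *Constr. Approx.* 15, 291–300.

[15] Mammen, E. and Tsybakov, A. B. (1999). Smooth discrimination analysis. *Ann. Statist.* 27, 1808–1829. (Origin of the low-noise argument used in Appendix E.)

[16] Massart, P. and Nédélec, É. (2006). Risk bounds for statistical learning. *Ann. Statist.* 34, 2326–2366.

[17] Rényi, A. (1953). On the theory of order statistics. *Acta Math. Acad. Sci. Hungar.* 4, 191–231.

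[18] Tsybakov, A. B. (2004). Optimal aggregation of classifiers in statistical learning. *Ann. Statist.* 32, 135–166.

[19] Yu, B. (1997). Assouad, Fano, and Le Cam. In *Festschrift for Lucien Le Cam*, 423–435. Springer.
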